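# Canonical systems for exponential polynomials with arbitrary frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki constructed the Hamiltonian of an exponential polynomial whose frequencies lie in an arithmetic progression. We remove this restriction and give an explicit formula for the Hamiltonian of every Hermite–Biehler exponential polynomial. It is a pure jump function whose jumps can be dense in an interval. It has finite total variation exactly when the polynomial is bounded away from zero on the real line. We also treat absolutely convergent exponential sums and Hamiltonians that change sign, under a hypothesis that is necessary and sufficient.

## 1. Introduction

Write $e_\lambda(z)=e^{i\lambda z}$ and $f^\sharp(z)=\overline{f(\bar z)}$. An entire function $E$ belongs to the class HB if it has no real zeros and $|E^\sharp|<|E|$ in the upper half-plane $\mathbb C_+$. For a real symmetric matrix function $H$, consider

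$$-\partial_t\binom{A_t}{B_t}=z\begin{pmatrix}0&-1\\1&0\end{pmatrix}H(t)\binom{A_t}{B_t},\qquad 0\le t<\tau. \tag{1}$$

Here $A_t,B_t$ are real entire functions, and we call $E_t=A_t-iB_t$ a solution. The inverse problem is to find $H$ such that the solution with $E_0=E$ becomes trivial as $t\to\tau$. In de Branges' formulation this means

$$K_t(w,z):=\frac{\overline{A_t(w)}B_t(z)-\overline{B_t(w)}A_t(z)}{\pi(z-\bar w)}\longrightarrow0. \tag{2}$$

Suzuki [S1], whose variable is $a=e^t$, uses the stronger condition

$$E_t(z)\longrightarrow E(0). \tag{3}$$

### Known results

De Branges [dB, Theorem 40] proved that a positive semidefinite $H$ exists for $E\in\mathrm{HB}$, without giving a formula.

Suzuki [S1, Theorem 1.1] constructed $H$ for exponential polynomials with real coefficients and frequencies in an arithmetic progression, assuming that certain matrices $D_n$ are invertible. This $H$ is a step function, and it is positive exactly when $E\in\mathrm{HB}$. In [S2] he allowed complex coefficients and related the sign of $H$ to the Schur–Cohn test. Both papers require equally spaced frequencies and two nonzero extreme coefficients. Removing the second requirement is left open in [S2].

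Bessonov–Romanov [BR] and Makarov–Poltoratski [MP] recover $H$, as an almost-everywhere derivative, from a spectral measure that is sampling for Paley–Wiener spaces. For periodic measures this becomes a finite algorithm; see the survey [MPZ]. For an exponential polynomial, $|E|^{-2}dx$ is sampling only if $\inf_{\mathbb R}|E|>0$.

Related scattering problems have been studied for jumps on a lattice [AHM] and for finitely many jumps [G]. Almost periodic extension problems on a fixed frequency band are solved in [RSW].

### Notation

The *spectrum* of $f=\sum_{\lambda\in\mathbb R}\hat f(\lambda)e_\lambda$ is the set where $\hat f\ne0$. Let $\|f\|_1$ and $\|f\|_2$ be the $\ell^1$ and $\ell^2$ norms of $\hat f$. Let $\mathcal W$ be the algebra of series with $\|f\|_1<\infty$. Let $\mathcal W_t$ and $\ell^2_t$ consist of the series with spectrum in $[-t,t]$ and finite $\|\cdot\|_1$, respectively $\|\cdot\|_2$. Let $P_t$ be the coordinate projection onto $\ell^2_t$.

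For $E\in\mathcal W_\tau$ put
$$p=e_\tau E,\qquad q=e_\tau E^\sharp .$$
Let $p_0,q_0$ be their constant terms, and let $\Gamma$ be the group generated by their spectra.

A Banach-space-valued function on $[0,T)$ is a *jump function* if
$$f(t)=f(0)+\sum_{0<s\le t}\Delta_s,\qquad \sum_s\|\Delta_s\|<\infty .$$
A Hamiltonian is *admissible* if it is a real symmetric jump function with $\det H=1$ and $H(t)\ne-H(t-)$ for all $t>0$. The last condition is automatic when $H>0$. For $|\alpha|\ne|\beta|$ put

$$\mathsf H(\alpha,\beta)=\frac1{|\alpha|^2-|\beta|^2}\begin{pmatrix}|\alpha+\beta|^2&2\operatorname{Im}(\alpha\bar\beta)\\2\operatorname{Im}(\alpha\bar\beta)&|\alpha-\beta|^2\end{pmatrix}.$$

This matrix has determinant 1 and depends only on the ratio $\alpha:\beta$.

### New results

Let $E\in\mathrm{HB}$ be any exponential polynomial with real frequencies and complex coefficients. Let $-\tau$ be its lowest frequency. The HB inequality gives $\tau>0$ and $E\in\mathcal W_\tau$. For large $\operatorname{Im}z$, long division gives
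$$\Theta:=E^\sharp/E=\sum_{\lambda\ge0}\theta(\lambda)e_\lambda,$$
with finitely many frequencies in each bounded interval. Put $s_0=1$ and
$$s_n(t)=\sum\overline{\theta(\lambda_1)}\,\theta(\lambda_2)\,\overline{\theta(\lambda_3)}\cdots\qquad(n\text{ factors}).$$
This finite sum runs over the $n$-tuples whose alternating partial sums $\lambda_1,\ \lambda_1-\lambda_2,\ \lambda_1-\lambda_2+\lambda_3,\dots$ all lie in $[0,2t]$.

**Theorem A.** *For every exponential polynomial $E\in\mathrm{HB}$ the following hold.*

*(a) For each $T<\tau$, the $s_n$ decay geometrically, uniformly on $[0,T)$, and*
$$H(t)=\mathsf H\Big(\sum_{n\ge0}s_{2n}(t),\,-\sum_{n\ge0}s_{2n+1}(t)\Big)$$
*is a positive definite jump function on $[0,T)$. Its jumps lie in $\frac12\Gamma$.*

*(b) The solution of (1) with $E_0=E$ satisfies (2). More precisely,*
$$0\le K_t(z,z)\le\pi^{-1}\|E\|_1^2\,(\tau-t)\,e^{2(\tau-t)|\operatorname{Im}z|}.$$

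*(c) If $E$ has real coefficients, then (3) holds, and $H=\operatorname{diag}(1/\gamma,\gamma)$ with $\gamma=\sum s_n\big/\sum(-1)^ns_n$.*

*(d) $H$ has finite total variation on $[0,\tau)$ if and only if $\inf_{\mathbb R}|E|>0$. In that case (3) holds.*

When the coefficients are not real and $\inf_{\mathbb R}|E|=0$, we prove (2) but do not claim (3). Section 8 shows that three terms can produce infinitely many jumps, and four terms can produce jumps dense in an interval.

The second theorem assumes neither positivity nor finitely many terms. For $E\in\mathcal W_\tau$ and $0\le t<\tau$, define an operator on $\ell^2_t\oplus\ell^2_t$ by
$$\mathcal D_t(a,b)=\big(P_t(e_\tau F),\,P_t(e_{-\tau}F)\big),\qquad F=aE+bE^\sharp .$$
Call $E$ *regular on $[0,T)$* if the operators $\mathcal D_t$, $t<T$, have uniformly bounded inverses. In that case put
$$(a_t,b_t)=\mathcal D_t^{-1}(e_t,0),\qquad F_t=a_tE+b_tE^\sharp .$$

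**Theorem B.** *Let $E\in\mathcal W_\tau$ and $0<T\le\tau$.*

*(a) Suppose $E$ is regular on $[0,T)$. Then $a_t,b_t\in\mathcal W_t$, and $H(t)=\mathsf H(a_t(0),b_t(0))$ is well defined and admissible on $[0,T)$, with jumps in $\frac12\Gamma$. The solution of (1) with $E_0=E$ is*
$$E_t=\frac{\overline{a_t(0)}F_t-b_t(0)F_t^\sharp}{|a_t(0)|^2-|b_t(0)|^2}\in\mathcal W_{\tau-t}.$$
*If $T=\tau$, then $E(0)\ne0$ and (3) holds.*

*(b) The map $E\mapsto H$ is a bijection from the functions regular on $[0,\tau)$ with $E(0)=1$ onto the admissible Hamiltonians on $[0,\tau)$.*

*(c) $E$ is regular on $[0,\tau)$ with $H>0$ if and only if $E\in\mathrm{HB}$, $p_0\ne0$ and $\inf_{\mathbb R}|E|>0$.*

*(d) Suppose $E$ is regular on $[0,\tau)$ and $p_0\ne0$. Let $m$ be the Lebesgue measure of $\{t:H(t)<0\}$. Then $E$ has $m(x_2-x_1)/\pi+O(1)$ zeros in $\{z\in\mathbb C_+:x_1<\operatorname{Re}z<x_2\}$, uniformly in $x_1<x_2$.*

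To recover Suzuki's setting, suppose that $2\tau=Nh$ and the frequencies lie in $-\tau+h\mathbb Z$. Splitting $[-t,t]$ into cosets of $h\mathbb Z$ writes $\mathcal D_t$ as an orthogonal sum of copies of his matrices $D_n$. Each of $n=1,\dots,N$ occurs for some $t$. Regularity on $[0,\tau)$ is then exactly the hypothesis of [S1, Theorem 1.1], and (a) gives a step Hamiltonian. One extreme coefficient may now vanish.

Parts (b) and (c) form an analogue of Baxter's theorem [B]. Part (d) extends the Schur–Cohn zero count to arbitrary frequencies.

## 2. Preliminaries

Put $\sigma=\operatorname{diag}(1,-1)$. A bold letter denotes a column such as $\mathbf E=(E,E^\sharp)^T$. Pairs $(a,b)$ are rows in matrix products.

**The system.** If $H=\mathsf H(\alpha,\beta)$, substitution turns (1) into
$$\partial_tE_t=iz\,\frac{(|\alpha|^2+|\beta|^2)E_t+2\bar\alpha\beta E_t^\sharp}{|\alpha|^2-|\beta|^2}.$$
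Equivalently,
$$\partial_t\mathbf E_t=iz\,G^{-1}\sigma G\,\mathbf E_t,\qquad G=\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix}. \tag{4}$$
Thus $H$ and $G^{-1}\sigma G$ determine each other linearly. With $Y=(A_t,B_t)^T$, we also have
$$K_t(z,z)=\frac{|E_t(z)|^2-|E_t^\sharp(z)|^2}{4\pi\operatorname{Im}z},\qquad-\pi\,\partial_tK_t(z,z)=Y^*HY. \tag{5}$$

**Division.** Suppose $p_0\ne0$. For large $y$ we have $\sum_{\lambda>0}|\hat p(\lambda)|e^{-\lambda y}<|p_0|/2$. The geometric series then expands $1/p$ with spectrum in $[0,\infty)$ and coefficients summable against $e^{-\lambda y}$. Products involving $1/p$ are convolutions in the corresponding weighted spaces. The same applies to $q$.

Hence, if $(p_0,q_0)\ne(0,0)$, one of the rows $Z=(1/p,0)$ and $Z=(0,1/q)$ is defined, has spectrum in $[0,\infty)$, and satisfies $Z\mathbf E=e_{-\tau}$.

**Jump functions.** They form a Banach space in the variation norm. They are preserved by products, and by maps that are smooth near the closure of their range. If $f$ is a jump function and $g\in C^1$, then
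$$f(t)g(t)=f(0)g(0)+\int_0^tfg'+\sum_{s\le t}\Delta_s\,g(s). \tag{6}$$

**The space $\mathcal N_t$.** Let $\mathcal N_t$ consist of the pairs $(a,b)\in\ell^2_t\oplus\ell^2_t$ with $F=aE+bE^\sharp\in\ell^2_{\tau-t}$. Equivalently, $\mathcal D_t(a,b)\in\mathbb Ce_t\oplus\mathbb Ce_{-t}$. For such pairs,
$$\mathcal D_t(a,b)=\big(\hat F(t-\tau)e_t,\ \hat F(\tau-t)e_{-t}\big).$$
For all pairs we have the symmetry
$$\mathcal D_t(a,b)=(u,v)\ \Longrightarrow\ \mathcal D_t(b^\sharp,a^\sharp)=(v^\sharp,u^\sharp). \tag{7}$$

**Lemma 1.** *Suppose $(p_0,q_0)\ne(0,0)$. If $(a,b),(a',b')\in\mathcal N_t$ and $a,b\in\mathcal W_t$, then $d=ab'-a'b$ is constant.*

*Proof.* With $F'=a'E+b'E^\sharp$, the series $dE=b'F-bF'$ and $dE^\sharp=aF'-a'F$ have spectrum in $[-\tau,\tau]$. So $d=e_\tau Z(d\mathbf E)$ has spectrum in $[0,\infty)$. The same argument applies to $d^\sharp$. ∎

The next lemma is a version with a parameter of Wiener's lemma for convolution-dominated matrices, due to Gohberg, Baskakov and others; see [FGL].

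**Lemma 2.** *If $E$ is regular on $[0,T)$, then $x_t=e_{-t}(a_t,b_t)$ is a jump function on $[0,T)$ with values in $\mathcal W\oplus\mathcal W$. Its jumps lie in $\frac12\Gamma$.*

*Proof.* Let $\Pi_t$ be the projection onto frequencies in $[-2t,0]$. Let $\Phi(a,b)=(e_\tau F,e_{-\tau}F)$ and $S_t=\Pi_t\Phi\Pi_t$. Then $S_t$ is a translate of $\mathcal D_t$, and $S_tx_t=(1,0)$. For small $\eta>0$, regularity shows that $R_t=\Pi_t-\eta S_t^*S_t$ satisfies $r:=\sup_t\|R_t\|<1$. Moreover,
$$x_t=\eta\sum_{n\ge0}R_t^nS_t^*(1,0). \tag{8}$$

Consider families $X=(X_t)$ of matrices indexed by frequencies, whose $2\times2$ block entries are jump functions of $t$. Put
$$N(X)=\sum_\lambda\sup_{\nu,t}\|X_t(\nu+\lambda,\nu)\|,\qquad V(X)=\sum_\lambda\sup_\nu\operatorname{Var}_tX_t(\nu+\lambda,\nu).$$
Then $\|X_t\|\le N(X)$, and
$$N(XX')\le N(X)N(X'),\qquad V(XX')\le V(X)N(X')+N(X)V(X').$$
The entries of $S_t$ and $\Pi_t$ are constants, each switched on at a single value of $t$. So $N$ and $V$ are finite for $S$, $S^*$ and $R$.

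Choose $\varepsilon>0$ with $r+2\varepsilon<1$. Write $R=R'+\sum_jR^{(j)}$, where $R'$ consists of finitely many diagonals, say $k$, each $R^{(j)}$ is a single diagonal, and $\sum_jN(R^{(j)})\le\varepsilon$. Then $\|R'_t\|\le r+\varepsilon$.

Expand $R^n$ into words in these summands. Since addition of frequencies is commutative, each word has at most $(n+1)^k$ nonzero diagonals. Its entries are bounded by its operator norm. Summing over words gives
$$N(R^n)\le(n+1)^k(r+2\varepsilon)^n\le C\rho^n$$
for some $\rho<1$. Hence $V(R^n)\le nC^2\rho^{n-1}V(R)$.

So the operator series in (8) converges in $N+V$. Its column $\nu=0$ is therefore a $\mathcal W$-valued jump function. Only entries indexed by $\Gamma\times\Gamma$ contribute to this column, and these jump only on $\frac12\Gamma$. ∎

## 3. Proof of Theorem B(a)

Since $\mathcal D_0$ is invertible, $(p_0,q_0)\ne(0,0)$. Put
$$U_t=\begin{pmatrix}a_t&b_t\\b_t^\sharp&a_t^\sharp\end{pmatrix}.$$
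By (7), $\mathcal D_t$ maps its rows to $(e_t,0)$ and $(0,e_{-t})$. Thus
$$U_t\mathbf E=\mathbf F_t,\quad F_t\in\mathcal W_{\tau-t},\quad\hat F_t(t-\tau)=1,\quad\hat F_t(\tau-t)=0. \tag{9}$$
By Lemmas 1 and 2, $d_t=\det U_t$ is the constant $|a_t(0)|^2-|b_t(0)|^2$. We have
$$d_tE=a_t^\sharp F_t-b_tF_t^\sharp,\qquad d_tE^\sharp=a_tF_t^\sharp-b_t^\sharp F_t. \tag{10}$$
Comparing coefficients at $-\tau$ gives
$$d_tp_0=\overline{\hat a_t(t)},\qquad d_tq_0=-\overline{\hat b_t(t)}. \tag{11}$$

**The determinant is bounded away from zero.** Let $0\le s<t$, and let $\Pi$ project onto $[-2t,2s-2t]$. This interval omits 0, so $\Pi\Phi x_t=0$. Since $\Pi\Phi\Pi$ is a translate of $\mathcal D_s$, we get
$$\|\Pi x_t\|_2\le C\|(1-\Pi)x_t\|_2,$$
with $C$ independent of $s$ and $t$. Letting $s\uparrow t$ gives $\|x_t\|_2\le(C+1)|\hat x_t(0)|$, which is trivially true for $t=0$ too.

Now $1\le\|\Phi\|\,\|x_t\|_2$, and $|\hat x_t(0)|\le|d_t|\,\|E\|_1$ by (11). Hence $\inf_t|d_t|>0$. By Lemma 2, $H$ and $U_t(0)^{-1}$ are jump functions with jumps in $\frac12\Gamma$.

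**The jumps.** For $s<t$, the series $e_\tau x_s\mathbf E=e_{\tau-s}F_s$ has spectrum in $[0,2\tau-2s]$ and constant term 1. Letting $s\uparrow t$, we find that $e_tx_{t-}\in\mathcal N_t$. Moreover, $\mathcal D_t$ maps it to $(e_t,\kappa_te_{-t})$ for some $\kappa_t\in\mathbb C$. Since $\mathcal D_t$ is injective, we obtain a Schur-type recursion:
$$U_{t-}=C(\kappa_t)U_t,\qquad C(\kappa)=\begin{pmatrix}1&\kappa\\\bar\kappa&1\end{pmatrix}. \tag{12}$$
The matrix $C(\kappa)$ never anticommutes with $\sigma$, and it commutes with $\sigma$ only for $\kappa=0$. By (4), $H$ is admissible, and it jumps exactly where $\kappa_t\ne0$.

**The differential equation.** Put $M_t(z)=U_t(0)^{-1}U_t(z)$. By Lemma 2, for fixed $z$ this has the form $e^{itz}f_1(t)+e^{-itz}f_2(t)$ with jump functions $f_1,f_2$. By (12) it is continuous in $t$. So the jump terms in (6) cancel, $M_t(z)$ is absolutely continuous, and
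$$\partial_tM_t=iz\,U_t(0)^{-1}\sigma U_t(0)\,M_t,\qquad M_0=I.$$
Thus $\mathbf E_t=M_t\mathbf E=U_t(0)^{-1}\mathbf F_t$ solves (4). This is the stated formula.

**The endpoint.** We have $E_t\in\mathcal W_{\tau-t}$ and $E_t(0)=E(0)$. Therefore
$$|E_t(z)-E(0)|\le\|E_t\|_1\big(e^{(\tau-t)|z|}-1\big). \tag{13}$$
If $T=\tau$, the norms $\|E_t\|_1$ are bounded, so (3) holds locally uniformly. Since $H$ is bounded, $E(0)=0$ would force $E=0$ by uniqueness for (1). ∎

## 4. Proof of Theorem B(b) and (d)

### Part (b)

By (a), $E$ is recovered from $H$ by solving (1) backwards from $E_\tau=1$. So the map is injective.

Conversely, let $H=(h_{jk})$ be admissible. Let $E_t$ be the solution with $E_\tau=1$, and put $E=E_0$. Then $E(0)=1$. We show that $E$ is regular and has Hamiltonian $H$.

**The transfer matrix.** A positive $H$ of determinant 1 equals $\mathsf H(1,\zeta)$, where
$$\zeta=\frac{h_{11}-h_{22}-2ih_{12}}{h_{11}+h_{22}+2},$$
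and then $-H=\mathsf H(\bar\zeta,1)$. So (4) holds with a jump function $G_t$ whose inverse is bounded. Write
$$G_{s-}G_s^{-1}=\begin{pmatrix}\mu_s&\nu_s\\\bar\nu_s&\bar\mu_s\end{pmatrix},\qquad\sum_s\big(|\mu_s-1|+|\nu_s|\big)<\infty .$$
The condition $H(s)\ne-H(s-)$ says that $\mu_s\ne0$. Let $M_t$ be the fundamental matrix of (4) with $M_0=I$. Its determinant is 1. Let $\tilde F_t$ be the first entry of $G_t\mathbf E_t$. We claim:

1. The entries of $M_t$ lie in $\mathcal W_t$, with uniformly bounded norms.
2. $\tilde F_t\in\mathcal W_{\tau-t}$. Its coefficient at $\tau-t$ is 0, and its coefficient at $t-\tau$ is $c_t=\tilde F_{\tau-}\prod_{s>t}\mu_s$. Here $\tilde F_{\tau-}$ is a nonzero constant.

First let $G$ have finitely many jumps. Between jumps, $e^{-itz\sigma}G_tM_t$ is constant. Crossing a jump $s$ backwards multiplies it on the left by
$$J_s=\begin{pmatrix}\mu_s&\nu_se_{-2s}\\\bar\nu_se_{2s}&\bar\mu_s\end{pmatrix}.$$
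Moving backwards a distance $h$ between jumps multiplies $\tilde F$ by $e_{-h}$. At a jump, $\tilde F_{s-}=\mu_s\tilde F_s+\nu_s\tilde F_s^\sharp$. Also, the transfer matrix of a step of length $h$ has entries in $\mathcal W_h$. The claims follow by induction on the steps.

In general, enumerate the jumps of $G$ and keep only the first $n$. The resulting factors satisfy $\sum_s\|J_s^{(n)}-J_s\|_1\to0$, and $\sum_s\|J_s-I\|_1<\infty$. The same holds for their inverses. Hence the ordered products converge in $\mathcal W$, uniformly in $t$. Continuous dependence for (4) identifies the limits, and both claims persist.

In particular $E\in\mathcal W_\tau$, and $c_t$ is bounded away from 0 and $\infty$. So
$$U_t:=\operatorname{diag}(1/c_t,1/\bar c_t)\,G_tM_t$$
satisfies (9), and $U_t^{\pm1}$ have uniformly bounded entries in $\mathcal W_t$. Taking $t=0$ in (9) shows that $(p_0,q_0)\ne(0,0)$.

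**$\mathcal D_t$ is injective.** Suppose $\mathcal D_tX=0$. Then $X\in\mathcal N_t$. By Lemma 1 and Cramer's rule, $X$ is a constant linear combination of the rows of $U_t$. Their images are independent, so $X=0$.

**$\mathcal D_t$ is surjective, with a uniform bound.** Given $u\in\ell^2_t$, split
$$uZU_t^{-1}=W_-+W_+$$
into parts with spectra in $(-\infty,0]$ and $(0,\infty)$. Only the coefficients of $Z$ in $[0,2\tau]$ affect $W_-$, so $\|W_-\|_2\le C\|u\|_2$. Put
$$X=W_-U_t=uZ-W_+U_t .$$
The two expressions show that $X$ has spectrum in $[-t,t]$. Similarly,
$$X\mathbf E=W_-\mathbf F_t=e_{-\tau}u-W_+\mathbf F_t$$
has no frequencies above $\tau-t$, and it agrees with $e_{-\tau}u$ at frequencies $\le t-\tau$. Thus $\mathcal D_tX=(u,ce_{-t})$ with $|c|\le C'\|u\|_2$. Subtracting $c$ times the second row of $U_t$ gives a preimage of $(u,0)$. The symmetry (7) handles $(0,v)$.

So $E$ is regular, and $(a_t,b_t)$ is the first row of $U_t$. At $z=0$ this row is proportional to the first row of $G_t$. Hence the construction returns $H$. ∎

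### Part (d)

For real $x$, let $\vartheta(t,x)$ be a continuous argument of $E_t(x)\ne0$. By (1),
$$\partial_t\vartheta=x\,g(H(t),\vartheta),\qquad g(H,\vartheta)=(\cos\vartheta,-\sin\vartheta)\,H\,(\cos\vartheta,-\sin\vartheta)^T .$$
Put $\Psi(H,\vartheta)=\int_0^\vartheta|g(H,\phi)|^{-1}d\phi$. Since $\det H=1$, we have $\Psi(H,\pi)=\pi$. So $\Psi-\vartheta$ is $\pi$-periodic in $\vartheta$ and smooth in $H$.

For a step Hamiltonian, $\Psi(H(t),\vartheta(t,x))$ has derivative $\pm x$ between jumps, according to the sign of $H$. Its jumps are at most $C\|\Delta H\|$. Using the approximation above, we obtain in general
$$\vartheta(\tau,x)-\vartheta(0,x)=(\tau-2m)x+O(1).$$
As $\vartheta(\tau,x)$ is constant, $\arg p(x)=2mx+O(1)$.

Choose $y_0>0$ with $|p/p_0-1|<1/2$ for $\operatorname{Im}z\ge y_0$. Apply the argument principle to $[x_1,x_2]\times[0,y_0]$, moving the vertical sides slightly to avoid zeros. The top side contributes $O(1)$.

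On a vertical side, $y\mapsto\operatorname{Re}(p(x_j+iy)/p_0)$ extends to an entire function. It is uniformly bounded on $|y-y_0|\le2y_0$ and is at least $1/2$ at $y_0$. By Jensen's formula it has $O(1)$ zeros on $[0,y_0]$. So the vertical sides also contribute $O(1)$, and the count follows. ∎

## 5. Positivity and Theorem B(c)

Write $\mathcal T_f=P_tfP_t$, acting on $\ell^2_t$. When $p_0\ne0$, let $\Theta$ be the series $q\cdot(1/p)$ and put $\mathcal L_t=\mathcal T_\Theta$.

**Lemma 3.** *Let $E\in\mathcal W_\tau\cap\mathrm{HB}$ with $p_0\ne0$, and let $T\le\tau$. Suppose that for some $c>0$,*
$$\|fE+gE^\sharp\|_2\ge c\|g\|_2\qquad(f,g\in\mathcal W_t,\ t<T). \tag{14}$$
*Then $\sup_{t<T}\|\mathcal L_t\|<1$, $E$ is regular on $[0,T)$, and $H>0$. Moreover,*
$$p_0a_t=(I-\mathcal L_t\mathcal L_t^*)^{-1}e_t,\qquad b_t=-\mathcal L_t^*a_t. \tag{15}$$

*Proof.* Let $g\in\mathcal W_t$ and $h=\Theta g$. Then $|h|\le|g|$ in $\mathbb C_+$. By Cauchy's theorem, the mean of $he_{-\lambda}$ along $\operatorname{Im}z=y$ is independent of $y>0$, so it equals $\hat h(\lambda)$. Bessel's inequality gives
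$$\sum|\hat h(\lambda)|^2e^{-2\lambda y}\le\sum|\hat g(\lambda)|^2e^{-2\lambda y}.$$
Letting $y\to0$ gives $\|h\|_2\le\|g\|_2$.

Take $f=P_th=\mathcal L_tg\in\mathcal W_t$. Since $p(h-f)=e_\tau(gE^\sharp-fE)$, (14) yields
$$c^2\|g\|_2^2\le\|E\|_1^2\,\|h-f\|_2^2\le\|E\|_1^2\big(\|g\|_2^2-\|\mathcal L_tg\|_2^2\big).$$
By density, $\sup_t\|\mathcal L_t\|<1$.

The map $f\mapsto\mathcal T_f$ is multiplicative on series with spectrum in $[0,\infty)$. Therefore $\mathcal T_p$ has the uniformly bounded inverse $\mathcal T_{1/p}$, and
$$\mathcal D_t=\begin{pmatrix}\mathcal T_p&\mathcal T_q\\\mathcal T_q^*&\mathcal T_p^*\end{pmatrix}=\begin{pmatrix}\mathcal T_p&0\\0&\mathcal T_p^*\end{pmatrix}\begin{pmatrix}I&\mathcal L_t\\\mathcal L_t^*&I\end{pmatrix}.$$
This proves regularity. Together with $\mathcal T_pe_t=p_0e_t$, it gives (15). Finally, by (11),
$$|p_0|^2d_t=\langle(I-\mathcal L_t\mathcal L_t^*)^{-1}e_t,e_t\rangle>0,$$
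so $H>0$. ∎

*Proof of Theorem B(c).* Let $E$ be regular on $[0,\tau)$ with $H>0$. Integrating (5) gives $|E^\sharp|<|E|$ in $\mathbb C_+$. Hence $|q_0|\le|p_0|$, and so $p_0\ne0$. Since $M_t$ is bounded in $\mathcal W$, (3) gives $0<|E(0)|\le C|E(x)|$ on $\mathbb R$.

Conversely, assume the three conditions. The real translates of $p$ form a normal family. Every limit is zero-free on $\mathbb R$, and hence also in $\mathbb C_+$ by Hurwitz's theorem. Since $p\to p_0$ uniformly as $\operatorname{Im}z\to\infty$, the function $1/p$ is bounded in $\overline{\mathbb C}_+$. By Cauchy's theorem, the almost periodic function $1/p$ on $\mathbb R$ has spectrum in $[0,\infty)$.

For $f,g\in\mathcal W_t$ with $t<\tau$, it follows that $g/E$ has positive spectrum and $f/E^\sharp$ has negative spectrum. They are therefore orthogonal, and
$$\|g/E\|_2\le\big\|(fE+gE^\sharp)/(EE^\sharp)\big\|_2 .$$
Parseval's identity now gives (14) with $T=\tau$, and Lemma 3 applies. ∎

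## 6. Proof of Theorem A(a) and (d)

The zeros of an HB exponential polynomial may approach the real axis. The next lemma shows that (14) still holds for every $T<\tau$. The proof uses Beurling's method of weak limits and a localization device from sampling theory; compare [OU].

We need the Cartwright–Levinson theorem [L, Lecture 17]. It says that a nonzero entire function $f$ of exponential type, bounded on $\mathbb R$, has $(h_++h_-)r/\pi+o(r)$ zeros in $|z|\le r$, where $h_\pm=\limsup_{y\to\infty}y^{-1}\log|f(\pm iy)|$.

**Lemma 4.** *Every exponential polynomial $E\in\mathrm{HB}$ satisfies (14) for each $T<\tau$.*

*Proof.* Write $E=\sum_{n\in\mathbb Z^k}c_ne_{n\cdot\ell}$, where $\ell\in\mathbb R^k$ has rationally independent entries. For $\omega\in\mathbb T^k=(\mathbb R/2\pi\mathbb Z)^k$ put
$$Q_\omega=\sum c_ne^{in\cdot\omega}e_{n\cdot\ell}.$$
Then $Q_{\omega+x\ell}(z)=Q_\omega(z+x)$. The orbit $\mathbb R\ell$ is dense in $\mathbb T^k$. By Hurwitz's theorem, no $Q_\omega$ vanishes in $\mathbb C_+$.

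*Step 1: each $Q_\omega$ has $o(r)$ zeros in $[-r,r]$, counted with multiplicity.*

Let $\Sigma$ be the closed set of $\omega$ for which $Q_\omega$ has a zero in $[-1,1]$. Fix $\omega_0$ and a disc $D\supset[-1,1]$ whose boundary contains no zero of $Q_{\omega_0}$. For $\omega$ in a small ball about $\omega_0$, the number of zeros $z_j$ of $Q_\omega$ in $D$ is constant. The product $\prod_jQ_\omega^\sharp(z_j)$ is real-analytic in $\omega$, because it is a polynomial in the power sums
$$\frac1{2\pi i}\oint_{\partial D}(Q_\omega^\sharp)^n\,\frac{Q_\omega'}{Q_\omega}\,dz .$$
This product vanishes on $\Sigma$. It does not vanish on the dense orbit $\mathbb R\ell$, since $E$ and $E^\sharp$ have no common zero. So $\Sigma$ has measure zero. By compactness, the number of zeros of $Q_\omega$ in $[-1,1]$ is also uniformly bounded.

By Weyl's equidistribution theorem, $\{x\in[-r,r]:\omega+x\ell\in\Sigma\}$ has measure $o(r)$ for every $\omega$. Hence only $o(r)$ of the intervals $[j,j+1]\subset[-r,r]$, $j\in\mathbb Z$, contain a zero of $Q_\omega$. This proves Step 1.

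*Step 2: a uniform estimate.* Fix $\rho\in(T,\tau)$. We claim that
$$\|f\|_\infty+\|g\|_\infty\le C\|fE+gE^\sharp\|_\infty \tag{16}$$
for all entire $f,g$ of exponential type at most $\rho$ that are bounded on $\mathbb R$. The norms are taken on $\mathbb R$.

Otherwise there are pairs with $\|f_n\|_\infty+\|g_n\|_\infty=1$ and $\|f_nE+g_nE^\sharp\|_\infty\to0$. Translate each to a point where $|f_n|+|g_n|\ge1/3$, and pass to a locally uniform limit. This gives
$$fQ_\omega+gQ_\omega^\sharp=0$$
for some $\omega$, where $f$ and $g$ are nonzero, bounded on $\mathbb R$, and of type at most $\rho$.

Let $\tau'$ be the highest frequency of $E$. The nonreal zeros of $Q_\omega^\sharp$ lie in $\mathbb C_+$, so they are zeros of $f$. By Step 1, $f$ has at least $(\tau+\tau')r/\pi-o(r)$ zeros in $|z|\le r$.

On the other hand, $f$ has $h_-\le\rho$, and $f=-gQ_\omega^\sharp/Q_\omega$ gives $h_+\le\rho+\tau'-\tau$. Thus $\tau+\tau'\le2\rho+\tau'-\tau$, which contradicts $\rho<\tau$.

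*Step 3: passage to mean squares.* Let $f,g\in\mathcal W_T$ and $h=fE+gE^\sharp$. Put $\psi(z)=\sin(\delta z)/(\delta z)$ with $\delta=\rho-T$. For real $u$, apply (16) to $f\psi(\cdot-u)$ and $g\psi(\cdot-u)$. The function $h\psi(\cdot-u)$ lies in the Paley–Wiener space $PW_{2\tau}$, where the $L^2$ norm controls the supremum. Hence
$$|g(u)|^2\le C'\int_{\mathbb R}|h(x+u)|^2\psi(x)^2\,dx .$$
Taking the mean over $u$ gives $\|g\|_2\le C''\|h\|_2$. ∎

*Proof of Theorem A(a).* Lemmas 3 and 4 and Theorem B(a) give a positive definite jump function $H$ on each $[0,T)$, with jumps in $\frac12\Gamma$. Expand (15) in a Neumann series. Its terms are, up to sign,
$$e_t,\quad\mathcal L_t^*e_t,\quad\mathcal L_t\mathcal L_t^*e_t,\quad\dots$$
The value at $z=0$ of the term with $n$ operators is $s_n(t)$.

If $\Theta$ has $k$ frequencies in $[0,2\tau]$, this term has at most $(n+1)^{2k}$ nonzero coefficients, each bounded by $\|\mathcal L_t\|^n$. So the series converges geometrically in $\mathcal W$, uniformly for $t<T$. Evaluating at 0 gives
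$$p_0a_t(0)=\sum s_{2n}(t),\qquad p_0b_t(0)=-\sum s_{2n+1}(t).\qquad∎$$

*Proof of Theorem A(d).* If $\inf_{\mathbb R}|E|>0$, apply Theorem B(c) and (a).

Conversely, if $H$ has finite variation, it is admissible on $[0,\tau)$. By claim 1 of Section 4, $M_t$ is bounded in $\mathcal W$. Then (13) gives (3), and $0<|E(0)|\le C|E(x)|$ on $\mathbb R$. ∎

## 7. The endpoint: Theorem A(b) and (c)

We use two standard facts about Hardy spaces on $\mathbb C_+$.

- An entire function that is bounded and zero-free in $\mathbb C_+$, and has a nonzero limit at $i\infty$, is outer.
- If a quotient of an $H^\infty$ function by an outer function is bounded on $\mathbb R$, then it lies in $H^\infty$ (Smirnov's theorem).

### Part (b)

Fix $t<\tau$, put $\varepsilon=\tau-t$, and drop the index from $a_t,b_t,F_t,d_t$. Recall that $d>0$. Define
$$\varphi=\frac{a^\sharp F}{dE},\qquad\chi=\frac{bF}{dE}.$$
The numerators lie in $\mathcal W_\tau$, $p$ is outer, and $|F/E|\le|a|+|b|$ on $\mathbb R$. So $\varphi,\chi\in H^\infty$. By (10), $\varphi-1=bF^\sharp/(dE)$. On $\mathbb R$ this gives
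$$2\operatorname{Re}\varphi-1=|\varphi|^2-|\varphi-1|^2=\frac{|F|^2}{d|E|^2}. \tag{17}$$

Hence $\operatorname{Re}\varphi\ge1/2$ in $\overline{\mathbb C}_+$, and $F$ has no zeros there. By (9), $e_\varepsilon F$ is outer, and $F^\sharp/F$ is an inner function tending to 0 at $i\infty$. Thus $F\in\mathrm{HB}$.

Let $\mathcal B_t$ be the space of entire functions $f$ with $f/F,\ f^\sharp/F\in H^2$, normed by $\|f\|^2=d\int|f/F|^2dx$. Since $U_t(0)^*\sigma U_t(0)=d\sigma$, de Branges' kernel formula [dB, Theorem 19] shows that its reproducing kernel is $K_t$.

For $f\in\mathcal B_t$, the function $|f/F|^2(\varphi-1)$ agrees on $\mathbb R$ with $(f/F)(f^\sharp/F)\chi\in H^1$. Its integral is therefore zero, and (17) gives
$$\|f\|^2=\int_{\mathbb R}|f/E|^2dx. \tag{18}$$

Also $e_\varepsilon f,\ e_\varepsilon f^\sharp\in H^2$, so $f\in PW_\varepsilon$. Consequently
$$|f(z)|^2\le\frac\varepsilon\pi e^{2\varepsilon|\operatorname{Im}z|}\int|f|^2dx\le\frac\varepsilon\pi e^{2\varepsilon|\operatorname{Im}z|}\,\|E\|_1^2\,\|f\|^2. \tag{19}$$
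This is the stated bound on $K_t(z,z)$. The Cauchy–Schwarz inequality gives (2). ∎

### Part (c)

For real coefficients the $s_n$ are real, which gives the form of $H$. Normalize $E(0)=1$. Each $E_t$ has real coefficients, so $A_t$ is even, $A_t(0)=1$ and $B_t(0)=0$. Hence $B_t(z)=\pi zK_t(0,z)\to0$. It remains to show that $A_t\to1$.

By (5) and part (b), $K_t(z,z)>0$ for all $z$. So the zeros $\pm x_n$ of $A_t$ are real and simple, and Hadamard's theorem gives $A_t=\prod(1-z^2/x_n^2)$. It suffices to prove that $\sum x_n^{-2}\to0$ as $t\to\tau$.

The functions $A_t/(z\mp x_n)$ are multiples of reproducing kernels, and they are mutually orthogonal in $\mathcal B_t$. Put
$$f_n=\frac{A_t}{z-x_n}+\frac{A_t}{z+x_n},\qquad\text{so that}\qquad\frac{x_nf_n}z=\frac{A_t}{z-x_n}-\frac{A_t}{z+x_n}.$$
The $f_n$ are orthogonal, vanish at 0, and satisfy $\|f_n/z\|=\|f_n\|/x_n$. By (18),
$$\sum_n\frac1{x_n^2}=\int_{\mathbb R}\frac{k_t(x)}{x^2|E(x)|^2}\,dx,\qquad k_t(x)=\sum_n\frac{|f_n(x)|^2}{\|f_n\|^2}.$$

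Here $k_t(x)$ is the supremum of $|f(x)|^2$ over unit vectors in the span of the $f_n$. Bernstein's inequality and (19) give $k_t(x)\le C\varepsilon^3x^2$. So the integrand tends to zero locally uniformly.

We also have $k_t(x)\le K_t(x,x)\le K_0(x,x)$, and
$$\frac{\pi K_0(x,x)}{|E(x)|^2}=-\frac d{dx}\arg E(x).$$
The integral of this positive function over $[-r,r]$ is $O(r)$, since $A_0$ has $O(r)$ zeros there. It is therefore integrable against $x^{-2}$ on $|x|\ge1$. Dominated convergence completes the proof. ∎

## 8. Examples and an application

In both examples below, $p$ is outer, has no real zeros, and satisfies $|q_0|<|p_0|$. So $E=e_{-\tau}p\in\mathrm{HB}$.

### Three terms: the Euclidean algorithm

Let $p=1+u_0e_{\xi_0}+v_0e_{\eta_0}$, where $0<\xi_0<\eta_0=2\tau$ and $\xi_0/\eta_0$ is irrational. Assume that $u_0v_0\ne0$, $|u_0|+|v_0|\le1$, and $p$ has no real zeros. Define recursively
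$$u_{n+1}e_{\xi_{n+1}}+v_{n+1}e_{\eta_{n+1}}=\frac{u_ne_{\xi_n}-v_n\bar u_ne_{\eta_n-\xi_n}}{1-|v_n|^2},\qquad\xi_{n+1}<\eta_{n+1}.$$
By induction, $|u_{n+1}|+|v_{n+1}|=|u_n|/(1-|v_n|)\le1$ and $0<|v_n|<1$. The frequencies follow the subtractive Euclidean algorithm, so $t_n=\tau-\eta_n/2$ increases to $\tau$. Similar recursions occur in almost periodic factorization [BKS].

Put $U_{0-}=I$ and
$$U_t=e^{i(t-t_n)z\sigma}C(v_n)^{-1}U_{t_n-}\qquad(t_n\le t<t_{n+1}).$$
By induction, the first entry of $U_t\mathbf E$ is $e_{t-\tau}(1+u_{n+1}e_{\xi_{n+1}}+v_{n+1}e_{\eta_{n+1}})$, which satisfies (9). So this is the matrix $U_t$ of Section 3.

Hence $H$ jumps exactly at $t_1,t_2,\dots$. On $[t_n,t_{n+1})$ it equals $\mathsf H$ of the first row of $C(v_n)^{-1}\cdots C(v_0)^{-1}$. For $p=1+\frac12e_1+\frac12e_{\sqrt2}$, Kronecker's theorem gives $\inf_{\mathbb R}|E|=0$, so $H$ has infinite total variation.

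### Four terms: dense jumps

Let $\tau>1$, let $\xi\in(0,1)$ be irrational, and take
$$p=1-\tfrac14(e_{2\tau}+e_{2\tau-1}+e_{2\tau-\xi}).$$
We claim that $H$ jumps at every point of the set $\frac12(\mathbb Z+\xi\mathbb Z)\cap[1,\tau)$, which is dense in $[1,\tau)$.

Here $q=e_{2\tau}-\frac14(1+e_1+e_\xi)$, and $1/p$ has nonnegative coefficients. So $\theta\le0$ on $[0,2\tau)$, with strict inequality at $0,\xi,1$. Thus
$$a_t(0)+b_t(0)=\sum(-1)^ns_n(t)$$
is a sum of nonnegative weights of walks. Each weight is switched on when $2t$ reaches the maximum of its walk. Since zero steps are allowed, any sequence of steps $\pm1,\pm\xi$ that stays nonnegative occurs with positive weight.

For $t$ in the stated set, write $2t$ as a sum of such steps. Order them as follows: step down if the position is at least 1 and a downward step remains, and otherwise step up. The walk stays in $[0,2)$ until the downward steps are exhausted, and then it rises to $2t$. So its maximum is $2t$, and $U_t(0)\ne U_{t-}(0)$. By (12), $\kappa_t\ne0$, which proves the claim.

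### Real-rooted exponential polynomials

The following extends the positivity criterion for self-reciprocal polynomials in [S1]. In that periodic setting, simple zeros are automatically uniformly separated.

**Corollary.** *Let $A=A^\sharp$ be an exponential polynomial with highest frequency $\tau>0$, and put $E=A+iA'$. The zeros of $A$ are real, simple and uniformly separated if and only if $E$ is regular on $[0,\tau)$ and $H>0$.*

*Proof.* The inequality $|E^\sharp|<|E|$ in $\mathbb C_+$ means that $A\ne0$ and $\operatorname{Im}(A'/A)<0$ there. By Hadamard's factorization, this holds exactly when all zeros of $A$ are real. So $E\in\mathrm{HB}$ exactly when they are real and simple.

In that case, $\inf_{\mathbb R}|E|=0$ exactly when some limit of real translates of $A$ has a multiple real zero. Such limits are not identically zero, because translation preserves the moduli of the coefficients. By Hurwitz's theorem, a multiple zero occurs exactly when the zeros of $A$ are not uniformly separated. Finally, $p_0=(1+\tau)\hat A(-\tau)\ne0$, so Theorem B(c) applies. ∎
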